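\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{invariant}[theorem]{Invariant}
\newcommand{\size}{\mathit{size}}
\newcommand{\err}{\mathit{err}}
\newcommand{\eps}{\epsilon}

\title{Rounding Dynamic Fractional Matchings by Greedy Scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bhattacharya and Kiss [ICALP'21] that a dynamic fractional matching in a general graph can be sparsified deterministically in polylogarithmic update time. For any constant accuracy, our sparsifier has constant maximum degree, and an update costs $O(1)$ changes to it and $O(\log n)$ time, both amortized.

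Earlier proofs halve degrees along walks, do so at logarithmically many scales of weight, and rebuild their structures periodically. We do none of these things. Every edge greedily books one day in a window whose length is inversely proportional to its weight. The sparsifier is read off from the edges booked for the current day, and when these are not good enough we go to the next day. One sum of squares bounds the total work.
\end{abstract}

\section{Introduction}

A dynamic algorithm keeps a solution up to date while its input changes. In {\em dynamic matching}, edges are inserted into and deleted from a graph $G=(V,E)$ on $n$ nodes, and we want a matching whose size stays close to the maximum, $\mu(G)$. Many algorithms for this problem have three steps.

\smallskip
\noindent{\bf Step (I):} Keep a large fractional matching $w$ in $G$.

\smallskip
\noindent{\bf Step (II):} Use $w$ to select a sparse subgraph $S$ that still has a large matching. Such an $S$ is called a {\em matching-sparsifier}.

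\smallskip
\noindent{\bf Step (III):} Run on $S$ a matching algorithm that is fast on sparse graphs.

\smallskip
The first general methods for Step (II) were randomized~\cite{ACCSW18,Wajc20}. Bhattacharya and Kiss gave a deterministic one. Their main result follows; its terms are defined in Section~\ref{sec:prelim}.

\begin{theorem}[{\cite[Theorem 1.1]{BK21}}]
\label{th:BK}
Let $\delta>0$ be a small constant, and let $w$ be a fractional matching in an $n$-node graph $G$. Under edge insertions, edge deletions and changes to single weights $w(e)$, a deterministic algorithm can maintain a subgraph $S$ of $G$ with these properties.
\begin{enumerate}
\item Some fractional matching $h'$ in $S$ satisfies $\size(w)\le(1+\delta)\cdot\size(h')$.
\item Whenever $w$ is $(\delta,\delta)$-approximately maximal, $\mu(G)\le(2+\delta)\cdot\mu(S)$.
\item $S$ has arboricity $O(\log^2 n)$.
\item The amortized number of changes to $S$ per update is $O(\log^2 n)$.
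\item The amortized update time is $O(\log^2 n)$.
\end{enumerate}
\end{theorem}

We give a new and simpler proof, which yields the following sharper bounds.

\begin{theorem}
\label{th:main}
In the same setting, for every constant $0<\eps\le 1/4$, a deterministic algorithm can maintain a subgraph $S$ of $G$ with these properties.
\begin{enumerate}
\item Some fractional matching $h'$ in $S$ satisfies $\size(h')\ge(1-4\eps)\cdot\size(w)$.
\item Whenever $w$ is $(\alpha,\beta)$-approximately maximal for some $\alpha\ge0$ and $\beta\ge\eps$, we have $(1-\alpha-\beta-11\eps)\cdot\mu(G)\le 2\mu(S)$.
\item $S$ has maximum degree $O(1)$.
\item The amortized number of changes to $S$ per update is $O(1)$.
\item The amortized update time is $O(\log n)$.
\end{enumerate}
\end{theorem}

Apart from textbook data structures, the only outside result in the proof of Theorem~\ref{th:main} is Edmonds' description of the matching polytope, and only part-(2) uses it.

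\smallskip
\noindent{\bf Implications of Theorem~\ref{th:main}:} The argument in~\cite{BK21} proves part-(2) of Theorem~\ref{th:BK} for $(\delta/20,\delta/20)$-approximately maximal $w$. In that form, Theorem~\ref{th:BK} is immediate from Theorem~\ref{th:main} with $\eps=\delta/50$. With the constants exactly as printed, part-(2) can force $S$ to contain edges of weight zero. Appendix~\ref{app:constant} derives that form as well.

For Step (III), one can run the algorithm of Gupta and Peng~\cite{GP13} on $S$, at constant cost per change because the degrees are constant. The three applications in~\cite{BK21} then follow from the same fractional algorithms as there.

\smallskip
\noindent{\bf Perspective:} The deterministic polylogarithmic-time rounding schemes that we know of~\cite{BHN16,BK21,Kiss22,BKSW24,CST23} all rest on {\em degree splitting}: take alternate edges along walks and double their weights. The proof in~\cite{BK21} divides $w$ into $O(\log n)$ uniform pieces. For each piece it keeps a hierarchy of $O(\log n)$ levels of splitting, which it rebuilds lazily and compares with a static hierarchy.

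The simplest earlier scheme we know, and the work closest to ours, is by Bhattacharya, Kiss, Sidford and Wajc~\cite{BKSW24}. In bipartite graphs they round $w$ one bit at a time, with a degree split and a buffer of updates for each bit. For general graphs, and for $O(\log n)$ update time, they add a second layer of ``partial rounding'' algorithms. Chen, Sidford and Tu~\cite{CST23} extend their rounding to further fractional matchings in general graphs. Thus $O(\log n)$ update time is not new, and the dependence on $\eps$ in~\cite{BKSW24} is much better than ours. Our contribution is the proof. It has no degree splitting, weight classes, levels or rebuilds, and it handles all edges by one rule and one invariant.

\smallskip
\noindent{\bf Our Techniques:} Fix a small constant $\eta$, and imagine a calendar whose days are unrelated to the updates. An edge of weight $x$ is used once in every window of $k\approx\eta/x$ days, with weight $kx$. So it has the right weight on average, and the edges used on any one day are heavy and therefore few. The danger is that many edges at one node choose the same day. Hence an edge chooses a day on which the total surplus at its endpoints is at most the average over its window. This keeps the sum of the squared surpluses small. As a result, the average day is good, up to an error of $O(1)$ for each update. But we leave a day only when it is bad, so the updates pay for all the days we leave.

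Several ingredients are borrowed. A day is a derandomized version of the sample of Arar et al.~\cite{ACCSW18}, and the greedy choice is the method of conditional expectations for a sum of squares~\cite{AS}. Keeping many candidate sparsifiers is an idea of~\cite{BKSW24} (compare the color classes of~\cite{Wajc20}), and our error measure~(\ref{eq:err}) is also from~\cite{BKSW24}. Objectives of the form ``size minus penalty'', with overloaded nodes removed afterwards, are used in distributed rounding~\cite{FGGKR23,GG26}. The binary search for a day follows the search for a free color in~\cite{BCHN18}. The proof of Lemma~\ref{lm:general} adapts the known arguments for kernels and almost maximal matchings~\cite{ACCSW18,BKSW23}. To our knowledge, the calendar and its amortized analysis are new.

\section{Notations and Preliminaries}
\label{sec:prelim}

The graph $G=(V,E)$ is simple, has $n\ge2$ nodes, and starts with no edges, as in~\cite{BK21}. Arithmetic operations take unit time. We treat a change of weight as a deletion followed by an insertion, and we regard a reinserted edge as a new edge. So an edge has one weight throughout its life.

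For $y:E\to[0,1]$, let $y(v)$ be the sum of $y(e)$ over the edges at $v$, and let $\size(y):=\sum_{e\in E}y(e)$. We call $y$ a {\em fractional matching} if $y(v)\le1$ for all $v\in V$. In that case $\size(y)\le|K|$ for every vertex cover $K$. The arboricity of a graph is at most its maximum degree. We write $V(M)$ for the set of nodes covered by a matching $M$.

\begin{definition}[\cite{ACCSW18,BK21}]
\label{def:maximal}
A fractional matching $w$ is $(\alpha,\beta)$-approximately maximal if every edge either has weight at least $\beta$ or has a {\em critical} endpoint. Here a node $v$ is critical if $w(v)\ge1-\alpha$ and all edges at $v$ have weight less than $\beta$.
\end{definition}

\begin{theorem}[Edmonds~\cite{Edmonds65}]
\label{th:edmonds}
A fractional matching is a convex combination of matchings iff, for every set of $b$ nodes with $b$ odd, the edges inside the set have total weight at most $(b-1)/2$.
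\end{theorem}

We need the following well-known consequence.

\begin{corollary}
\label{cor:small}
If $y$ is a fractional matching with $y(e)\le\gamma$ for all $e$, then $y/(1+\gamma)$ is a convex combination of matchings.
\end{corollary}

\begin{proof}
The weight of $y$ inside a set of $b$ nodes is at most $b/2$, and also at most $\gamma b(b-1)/2$. If $\gamma(b-1)\ge1$, then the first bound is at most $(1+\gamma)(b-1)/2$. Otherwise the second one is.
\end{proof}

It is convenient to have a little slack at the nodes and no tiny weights. So we work with
\begin{equation}
\label{eq:x}
x(e):=(1-3\eps)\cdot w(e)+\eps/n,\qquad\text{which satisfies}\qquad w(v)-3\eps\le x(v)\le1-2\eps\ \text{ for all }v\in V.
\end{equation}
Let $\eta:=\eps^4$. The {\em period} of an edge $e$ is $k(e):=\lceil\eta/x(e)\rceil\le n$, and its {\em mass} is $m(e):=k(e)\cdot x(e)$. Then
\begin{equation}
\label{eq:mass}
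\eta\le m(e)\le x(e)+\eta\qquad\text{and}\qquad m(e)\le1.
\end{equation}
The last bound holds because $m(e)=x(e)$ if $x(e)\ge\eta$, and $m(e)\le2\eta$ otherwise.

\section{Greedy Algorithm for Scheduling an Edge}
\label{sec:book}

We call the integers $0,1,2,\ldots$ {\em days}. The {\em current day} $t$ is a variable of the algorithm, initially $0$. Each node $v$ has a real vector $r_v$ indexed by the days, initially zero. The entry $r_v(i)$ is the surplus of $v$ on day $i$: the weight scheduled at $v$ for that day, minus the weight that is due. These vectors are changed only by the following subroutine, in which $\mathbf{1}_I$ is the indicator vector of a set $I$ of days.

\begin{algorithm}[H]
\caption{{\sc Book}$(e)$, where $e=(u,v)$}
\begin{algorithmic}
\State Let $I:=\{t,t+1,\ldots,t+k(e)-1\}$.
\State Choose $s\in I$ such that $r_u(s)+r_v(s)$ is at most the average of $r_u+r_v$ over $I$.
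\State Add the vector $f:=m(e)\cdot\mathbf{1}_{\{s\}}-x(e)\cdot\mathbf{1}_I$ to both $r_u$ and $r_v$.
\end{algorithmic}
\end{algorithm}

Each call makes a {\em booking} of $e$, with {\em window} $I$, {\em chosen day} $s$, {\em vector} $f$ and {\em mass} $m(e)$. The entries of $f$ sum to zero, and $\|f\|_1\le2m(e)\le2$.

\begin{lemma}
\label{lm:squares}
After any sequence of bookings of total mass $Z$, we have $\sum_{v\in V}\|r_v\|_2^2\le2\eta Z$.
\end{lemma}

\begin{proof}
A booking of $e=(u,v)$ increases the sum by $2\langle f,r_u+r_v\rangle+2\|f\|_2^2$. The inner product is $m(e)$ times the difference between $r_u(s)+r_v(s)$ and the average over $I$, so it is at most $0$. Also $\|f\|_2^2=m(e)\cdot(m(e)-x(e))\le\eta\cdot m(e)$, by~(\ref{eq:mass}).
\end{proof}

\begin{claim}
\label{cl:book:time}
A call to {\sc Book} takes $O(\log n)$ time, provided that $t$ never decreases.
\end{claim}

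\begin{proof}
Cut the days into blocks of length $2^{\lceil\log_2 n\rceil}$. A window lies within the current block and the next one, so earlier blocks can be forgotten. On each block, store $r_v$ in a segment tree with interval additions and interval sums, creating tree nodes when they are first visited. Adding $f$ then takes $O(\log n)$ time. To find $s$, split $I$ into $O(\log n)$ tree intervals and take one on which $r_u+r_v$ has the least average. From there walk down the trees of $u$ and $v$ together, always entering the half on which $r_u+r_v$ has the smaller sum. The average never increases, so the leaf we reach is a valid choice.
\end{proof}

\section{Dynamically Scheduling an Arbitrary Fractional Matching}
\label{sec:dynamic}

Every edge $e\in E$ will hold a booking whose window contains the current day. We set $h(e):=m(e)$ if the chosen day of this booking is the current day, and $h(e):=0$ otherwise. The error of $h$ at the nodes is measured by
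\begin{equation}
\label{eq:err}
\err:=\sum_{v\in V}\max\bigl(|h(v)-x(v)|-\eps,\ 0\bigr).
\end{equation}
The following invariant holds for the empty graph. After each update, we let days pass until it holds again.

\begin{invariant}
\label{inv}
$\size(h)-\err/\eps^2\ge(1-\eps)\cdot\size(x)$.
\end{invariant}

\begin{algorithm}[H]
\caption{{\sc Handle-Update}$(e)$}
\label{alg:update}
\begin{algorithmic}
\If{$e$ was inserted}
\State {\sc Book}$(e)$.
\EndIf
\While{Invariant~\ref{inv} is violated}
\State $t\leftarrow t+1$.
\State Call {\sc Book}$(e')$ for every $e'\in E$ whose window ended on day $t-1$.
\EndWhile
\end{algorithmic}
\end{algorithm}

A deleted edge disappears from $x$ and $h$, but we do {\em not} subtract its bookings from the vectors $r_v$. Hence Lemma~\ref{lm:squares} applies at all times.

\smallskip
\noindent{\bf Counting the bookings:} Stop the algorithm at any moment, possibly inside the loop. Let $U$ be the number of insertions so far, and let $Z$ be the total mass of the bookings so far. Below, $i$ ranges over the {\em past} days $0,\ldots,t-1$. Let $E_i,x_i,h_i,\err_i$ be the values of $E,x,h,\err$ at the moment when the loop left day $i$, and let $W:=\sum_i\size(x_i)$.

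A booking of $e$ is {\em in force} on a past day $i$ if its window contains $i$ and $e\in E_i$. Each $e\in E_i$ has exactly one booking in force on day $i$, and the vector $f$ of this booking satisfies
\begin{equation}
\label{eq:force}
f(i)=h_i(e)-x_i(e).
\end{equation}
A booking is {\em complete} if all the days of its window are past and it was in force on each of them. Only the latest booking of an edge can be incomplete, so at most $U$ bookings are incomplete.

\begin{claim}
\label{cl:sums}
We have:
\begin{enumerate}
\item $Z\le W+U$.
\item $\sum_i\bigl(\size(x_i)-\size(h_i)\bigr)\le U$.
\item $\sum_i\err_i\le\eps^3Z/2+4U$.
\end{enumerate}
\end{claim}

\begin{proof}
A complete booking of $e$ contributes $x(e)$ to $W$ on each of $k(e)$ days, which adds up to its mass. An incomplete booking has mass at most $1$. This proves part-(1).

By~(\ref{eq:force}), the left side of part-(2) is the sum of $-f(i)$ over all bookings and all days on which they are in force. A complete booking contributes $0$, and an incomplete one at most $k(e)\cdot x(e)\le1$.

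For part-(3), use~(\ref{eq:force}) to write $h_i(v)-x_i(v)=r_v(i)-d_v(i)$, where $d_v(i)$ is the sum of $f(i)$ over the bookings at $v$ that are not in force on day $i$. Only incomplete bookings give nonzero terms here. Each of them has two endpoints and $\|f\|_1\le2$, so $\sum_{i,v}|d_v(i)|\le4U$. Since $|z|-\eps\le z^2/(4\eps)$ for every real $z$, Lemma~\ref{lm:squares} gives
\[
\sum_i\err_i\le\sum_{i,v}\left(\frac{r_v(i)^2}{4\eps}+|d_v(i)|\right)\le\frac{2\eta Z}{4\eps}+4U=\frac{\eps^3Z}{2}+4U.\qedhere
\]
\end{proof}

\begin{lemma}
\label{lm:count}
At every moment, the number of bookings made so far is at most $12U/\eps^7$.
\end{lemma}

\begin{proof}
Invariant~\ref{inv} was violated whenever we left a day. Summing over the past days and applying parts (2) and (3) of Claim~\ref{cl:sums}, we get
\[
\eps W\le\sum_i\bigl(\size(x_i)-\size(h_i)\bigr)+\frac{1}{\eps^2}\sum_i\err_i\le\frac{\eps Z}{2}+\frac{5U}{\eps^2}.
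\]
Part-(1) now gives $Z\le W+U\le Z/2+6U/\eps^3$, so $Z\le12U/\eps^3$. Every booking has mass at least $\eta=\eps^4$.
\end{proof}

\begin{corollary}
\label{cor:time}
Algorithm~\ref{alg:update} terminates. Per update, it changes $O(1)$ values $h(e)$ and takes $O(\log n)$ time, both amortized.
\end{corollary}

\begin{proof}
A booking of $e$ causes at most three events, in this order: $h(e)$ is switched on at the chosen day, it is switched off on the next day, and $e$ is booked again when the window is over. Keep the $O(n^2)$ pending events of the present edges in a priority queue ordered by day. If the invariant is violated, then $E\ne\emptyset$ and the queue is nonempty. Nothing changes on a day without events, so the loop can jump to the day of the next event. The node weights and the three quantities in Invariant~\ref{inv} are adjusted in $O(1)$ time per change to a value $h(e)$ or $x(e)$. By Claim~\ref{cl:book:time}, each update and each event therefore costs $O(\log n)$ time. By Lemma~\ref{lm:count}, there are $O(U)$ events.
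\end{proof}

\section{Extracting the Matching-Sparsifier}
\label{sec:sparsifier}

Call a node $v$ {\em overloaded} if $h(v)>1$. Let $h'$ be obtained from $h$ by setting the weights of all edges at overloaded nodes to zero. Then $h'$ is a fractional matching. Our sparsifier is
\[
S:=(V,E_S),\qquad E_S:=\{e\in E:\ h'(e)>0\ \text{ or }\ w(e)\ge\eps\}.
\]

\begin{lemma}
\label{lm:degree}
$S$ has maximum degree at most $1/\eta+1/\eps$. Per update, it undergoes $O(1)$ changes and is maintained in $O(\log n)$ time, both amortized.
\end{lemma}

\begin{proof}
The degree bound holds because $h'$ and $w$ are fractional matchings and every nonzero value of $h$ is at least $\eta$. Let each node keep a list of its edges with $h(e)>0$. When one value $h(e)$ changes, only the endpoints of $e$ can start or stop being overloaded. A node that does so has $h(v)\le1$ before or after the change, so its list has at most $1/\eta+1$ edges. Thus a change to $h$ or $w$ costs $O(1)$ time and $O(1)$ changes to $S$. Now apply Corollary~\ref{cor:time}.
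\end{proof}

The next two lemmas concern the state after an update has been handled, when Invariant~\ref{inv} holds.

\begin{lemma}
\label{lm:fractional}
We have $\size(h')\ge(1-4\eps)\cdot\size(w)$. Moreover, for every $C\subseteq V$,
\[
\sum_{v\in C}h'(v)\ge\sum_{v\in C}\bigl(w(v)-4\eps\bigr)-6\eps\cdot\size(h').
\]
\end{lemma}

\begin{proof}
By~(\ref{eq:x}), an overloaded node $v$ contributes at least $h(v)-(1-\eps)\ge\eps\cdot h(v)$ to $\err$. So in passing from $h$ to $h'$ we remove total weight at most $\err/\eps\le\err/(2\eps^2)$. Invariant~\ref{inv} then gives
\[
\size(h')\ge(1-\eps)\cdot\size(x)+\err/(2\eps^2).
\]
Since $\size(x)\ge(1-3\eps)\cdot\size(w)$, this proves the first assertion. It also shows that $\err\le2\eps^2\cdot\size(h')$. Each removed edge has at most two endpoints in $C$, so
\[
\sum_{v\in C}h'(v)\ge\sum_{v\in C}h(v)-\frac{2\,\err}{\eps}\ge\sum_{v\in C}\bigl(x(v)-\eps\bigr)-\frac{3\,\err}{\eps}.
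\]
The second assertion follows from~(\ref{eq:x}) and the bound on $\err$.
\end{proof}

\begin{lemma}
\label{lm:general}
If $w$ is $(\alpha,\beta)$-approximately maximal with $\alpha\ge0$ and $\beta\ge\eps$, then $(1-\alpha-\beta-11\eps)\cdot\mu(G)\le2\mu(S)$.
\end{lemma}

\begin{proof}
Let $C$ be the set of critical nodes, and let $\gamma:=\beta+\eps$. By~(\ref{eq:x}) and~(\ref{eq:mass}), every edge $e$ with an endpoint in $C$ has $h'(e)\le w(e)+\eps/n+\eta\le\gamma$. Apply Corollary~\ref{cor:small} to the restriction of $h'$ to these edges. We get a random matching in $S$ that covers each $v\in C$ with probability $h'(v)/(1+\gamma)\ge h'(v)-\gamma$. Hence some matching $M$ in $S$ satisfies
\[
|C\setminus V(M)|\le\sum_{v\in C}\bigl(1-h'(v)+\gamma\bigr)\le(\alpha+\beta+5\eps)\cdot|C|+6\eps\cdot\size(h'),
\]
where the second step uses Lemma~\ref{lm:fractional} and $w(v)\ge1-\alpha$. Adding edges to $M$ preserves this bound, so we may assume that $M$ is maximal in $S$.

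An edge of $G$ with no endpoint in $C$ has weight at least $\beta\ge\eps$. It therefore lies in $S$ and has an endpoint in $V(M)$. So $K:=C\cup V(M)$ is a vertex cover of $G$, and each of $|C|$, $\size(h')$ and $\mu(G)$ is at most $|K|$. We conclude that
\[
|K|=2|M|+|C\setminus V(M)|\le2\mu(S)+(\alpha+\beta+11\eps)\cdot|K|.
\]
If $\alpha+\beta+11\eps\le1$, the lemma follows from $\mu(G)\le|K|$. Otherwise it is trivial.
\end{proof}

\subsection{Proof of Theorems~\ref{th:BK} and~\ref{th:main}}
\label{sec:proof}

In Theorem~\ref{th:main}, part-(1) is in Lemma~\ref{lm:fractional}, part-(2) is Lemma~\ref{lm:general}, and parts (3)--(5) are Lemma~\ref{lm:degree}.

For Theorem~\ref{th:BK}, let $\delta<1$ and take $\eps:=\delta/50$. Parts (3)--(5) are immediate, and part-(1) holds because $(1+\delta)(1-4\eps)\ge1$. If $w$ is $(\delta/20,\delta/20)$-approximately maximal, then
\begin{equation}
\label{eq:final}
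\mu(G)\le\frac{2}{1-0.32\,\delta}\cdot\mu(S)\le(2+\delta)\cdot\mu(S).
\end{equation}
This is part-(2) as it is proved in~\cite{BK21}. Appendix~\ref{app:constant} derives it with the printed constants. \qed

\appendix
\section{The Constants in Part-(2) of Theorem~\ref{th:BK}}
\label{app:constant}

If $w$ is $(\delta,\delta)$-approximately maximal and $\delta\le1/20$, then Theorem~\ref{th:main} with $\eps=\delta/50$ gives $\mu(G)\le(2+5\delta)\cdot\mu(S)$. The ratio $2+\delta$ is out of reach for any sparsifier that, like the one in~\cite{BK21}, uses only edges of positive weight. To see this, let $q$ be the least odd integer above $1/\delta$. Take a clique on $q$ nodes with edge weights $(1-\delta)/(q-1)<\delta$, and attach a pendant edge of weight zero to each of its nodes. This $w$ is $(\delta,\delta)$-approximately maximal and $\mu(G)=q$. But a matching in the clique has at most $(q-1)/2$ edges, and $2q/(q-1)>2+\delta$.

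To meet the printed constants, we also sparsify a second, more accurate fractional matching. A standard algorithm for Step (I) supplies it.

\begin{theorem}[{Bhattacharya, Henzinger and Italiano~\cite[Section 2]{BHI15}}]
Let $0<\sigma\le1$ be a constant, and let $c:=(1+\sigma)(1+3\sigma)$. In a dynamic graph that starts empty, one can deterministically maintain integer levels $\ell(v)\ge0$ such that $w^*(u,v):=c^{-1}(1+\sigma)^{-\max(\ell(u),\ell(v))}$ is a fractional matching, and $w^*(v)\ge1/c$ whenever $\ell(v)>0$. The time and the number of weight changes per update are $O(\log n)$, amortized.
\end{theorem}

Take $\sigma:=\delta/80$, so that $1/c\ge1-\delta/20$. If $w^*(e)<\delta/20$, then an endpoint of $e$ of highest level has positive level, and no edge at that endpoint is heavier than $e$. Hence $w^*$ is always $(\delta/20,\delta/20)$-approximately maximal.

Run a second copy of our algorithm on $w^*$, and let $S^*$ be its output. After each update to $G$, we pass the changes of $w^*$ to this copy with all deletions before all insertions, so that its input is always a fractional matching. By~(\ref{eq:final}), we have $\mu(G)\le(2+\delta)\cdot\mu(S^*)$. The graph $S\cup S^*$ therefore satisfies parts (1) and (2) of Theorem~\ref{th:BK} exactly as stated. It has maximum degree $O(1)$, and an update costs $O(\log n)$ changes to it and $O(\log^2 n)$ time, both amortized. This gives parts (3)--(5).

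\begin{thebibliography}{99}

\bibitem{AS} N.~Alon and J.~H. Spencer. {\em The Probabilistic Method}. Wiley, fourth edition, 2016.

\bibitem{ACCSW18} M.~Arar, S.~Chechik, S.~Cohen, C.~Stein, and D.~Wajc. Dynamic matching: Reducing integral algorithms to approximately-maximal fractional algorithms. In {\em ICALP}, 2018. arXiv:1711.06625.

\bibitem{BCHN18} S.~Bhattacharya, D.~Chakrabarty, M.~Henzinger, and D.~Nanongkai. Dynamic algorithms for graph coloring. In {\em SODA}, 2018.

\bibitem{BHI15} S.~Bhattacharya, M.~Henzinger, and G.~F. Italiano. Deterministic fully dynamic data structures for vertex cover and matching. In {\em SODA}, 2015. Full version: arXiv:1412.1318.

\bibitem{BHN16} S.~Bhattacharya, M.~Henzinger, and D.~Nanongkai. New deterministic approximation algorithms for fully dynamic matching. In {\em STOC}, 2016. arXiv:1604.05765.

\bibitem{BK21} S.~Bhattacharya and P.~Kiss. Deterministic rounding of dynamic fractional matchings. In {\em ICALP}, 2021. Full version on arXiv, May 2021.

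\bibitem{BKSW23} S.~Bhattacharya, P.~Kiss, T.~Saranurak, and D.~Wajc. Dynamic matching with better-than-2 approximation in polylogarithmic update time. In {\em SODA}, 2023. arXiv:2207.07438.

\bibitem{BKSW24} S.~Bhattacharya, P.~Kiss, A.~Sidford, and D.~Wajc. Near-optimal dynamic rounding of fractional matchings in bipartite graphs. In {\em STOC}, 2024. arXiv:2306.11828.

\bibitem{CST23} J.~Chen, A.~Sidford, and T.-W. Tu. Entropy regularization and faster decremental matching in general graphs. arXiv:2312.09077, 2023.

\bibitem{Edmonds65} J.~Edmonds. Maximum matching and a polyhedron with 0,1-vertices. {\em Journal of Research of the National Bureau of Standards}, 69B:125--130, 1965.

\bibitem{FGGKR23} S.~Faour, M.~Ghaffari, C.~Grunau, F.~Kuhn, and V.~Rozho\v{n}. Local distributed rounding: Generalized to MIS, matching, set cover, and beyond. In {\em SODA}, 2023.

\bibitem{GG26} M.~Ghaffari and C.~Grunau. Faster deterministic distributed matching: Breaking the log-squared barrier. arXiv:2612.31570, 2026.

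\bibitem{GP13} M.~Gupta and R.~Peng. Fully dynamic $(1+\epsilon)$-approximate matchings. In {\em FOCS}, 2013.

\bibitem{Kiss22} P.~Kiss. Deterministic dynamic matching in worst-case update time. In {\em ITCS}, 2022. arXiv:2108.10461.

\bibitem{Wajc20} D.~Wajc. Rounding dynamic matchings against an adaptive adversary. In {\em STOC}, 2020. arXiv:1911.05545.

\end{thebibliography}

\end{document}
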